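\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Kor}[Thm]{Corollary}

\title{A short proof of cancellation for vector bundles of rank $3$ with trivial determinant on affine fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Syed proved that projective modules of rank $3$ with trivial Chern classes are cancellative on smooth affine fourfolds over an algebraically closed field $k$ of characteristic $\neq 2,3$. We deduce this from the known theorems on unimodular rows by general position and linear algebra, with no motivic homotopy theory. Only the first Chern class has to vanish, and the same argument treats rank $d-1$ on normal affine varieties of dimension $d \geq 4$ if $(d-1)! \in k^{\times}$. Separately, we give an elementary proof of Syed's sum formula for the generalized Vaserstein symbol, valid for every exponent.
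\end{abstract}

\tableofcontents

\section{Introduction}

Let $R$ be an affine algebra of dimension $d$ over an algebraically closed field $k$. Suslin showed that projective $R$-modules of rank at least $d$ are cancellative (cf. \cite{S1}), and his cancellation conjecture predicts the same in rank $d-1$. Fasel, Rao and Swan confirmed this for the free module $R^{d-1}$ when $R$ is normal, $d \geq 4$ and $(d-1)! \in k^{\times}$ (cf. \cite[Theorem 7.5]{FRS}). They left open the passage to modules which are not free. That passage is our subject, and our goal is a short proof of the main theorem of \cite{Sy2} (cf. Corollary \ref{Fourfolds}):\\\\
\textbf{Theorem 1} (Syed)\textbf{.} Suppose that $k$ is algebraically closed with $char(k) \neq 2,3$ and that $R$ is a smooth affine $k$-algebra of dimension $4$. Every projective $R$-module $P$ of rank $3$ with $c_{1}(P) = c_{2}(P) = c_{3}(P) = 0$ is cancellative.\\\\
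The proof in \cite{Sy2} first splits $P$ as $P_{0} \oplus R$ by a theorem of Asok and Fasel (cf. \cite{AF2}). It then rebuilds the argument of \cite{FRS} with $P_{0}$ in place of $R^{2}$. This requires the generalized Vaserstein symbol, its bijectivity on threefolds (cf. \cite{Sy1}) and a sum formula obtained from motivic homotopy theory. The last step uses the classification of vector bundles of rank $2$ on threefolds (cf. \cite{AF1}).

We need none of these results. Apart from Serre's theorem that a projective module of constant rank with trivial determinant over a Noetherian ring of dimension $\leq 1$ is free (cf. \cite{Se}), we quote exactly three facts:

\begin{itemize}
\item[1)] Over an affine algebra of dimension $d$ over an algebraically closed field, projective modules of rank $\geq d$ are cancellative (cf. \cite{S1}).
\item[2)] Over any commutative ring, a unimodular column $(b_{1}^{r!},b_{2},...,b_{r+1})^{t}$ is a column of an invertible matrix (cf. \cite[Theorem 2]{S2}).
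\item[3)] Let $B$ be a smooth affine algebra of dimension $3$ over an algebraically closed field $k$ with $char(k) \neq 2$, and let $j \geq 1$ be invertible in $k$. Then every $E_{3}(B)$-orbit of unimodular columns of length $3$ contains a column $(b_{1}^{j},b_{2},b_{3})^{t}$ (cf. \cite[Propositions 5.1 and 6.1, Theorem 7.2, Lemma 7.4]{FRS}, as combined in the proof of \cite[Theorem 7.5]{FRS}).
\end{itemize}

These are the inputs of the free case, and \cite{Sy2} builds on the same material. Fact 3) is deep, but it says nothing about modules which are not free. We prove (cf. Theorem \ref{Cancellation}):\\\\
\textbf{Theorem 2.} Suppose that $k$ is algebraically closed, $d \geq 4$ and $(d-1)! \in k^{\times}$. Over a normal affine $k$-algebra of dimension $d$, every projective module of rank $d-1$ with trivial determinant is cancellative.\\\\
The idea is as follows. By 1), it is enough to move a unimodular element $(p,a) \in P \oplus R$ to $(0,1)$. In general position, $p$ vanishes only along a curve. Since $\det(P)$ is trivial, $P$ is free on this curve and hence on a neighbourhood $\{s \neq 0\}$ of it. On the complement $\{s = 0\}$, the section $p$ has no zero, so we can arrange that $(p,a) \equiv (0,1)$ modulo $s^{2}$. Now $(p,a)$ comes from an ordinary unimodular column. By 2) and 3), this column can be completed to a matrix congruent to the identity modulo $s$, and such a matrix also acts on $P \oplus R$.

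The sum formula \cite[Theorem 3.1]{Sy2} plays no role in this argument. It is, however, the source of the remaining results of \cite{Sy2}, so we also prove it directly. The smoothness assumption and the restriction $n \equiv 0,1 \pmod 4$ turn out to be unnecessary (cf. Theorem \ref{Sum}):\\\\
\textbf{Theorem 3.} Let $R$ be a commutative ring in which $2$ is a unit and $-1$ is a square, and let $P_{0}$ be a projective $R$-module of rank $2$ with a trivialization $\theta_{0}$ of its determinant. Then $V_{\theta_{0}}(a_{0},a^{n}) = n \cdot V_{\theta_{0}}(a_{0},a)$ for every epimorphism $(a_{0},a): P_{0} \oplus R \rightarrow R$ and every $n \geq 0$.\\

We now compare with other work. For smooth $R$ with $d \geq 3$ and $d! \in k^{\times}$, Fasel proved Suslin's conjecture in \cite{F}, following conditional work of Du \cite{D}; real varieties are treated by the same method in \cite{BFL}. Fasel's proof also uses 1), Suslin's matrices and the divisibility results of \cite{FRS}. It combines them with Moore-Postnikov towers in $\mathbb{A}^{1}$-homotopy theory and a vanishing theorem for the top cohomology of $\pi_{d}^{\mathbb{A}^{1}}(\mathbb{A}^{d} \setminus 0)$. His theorem includes non-trivial determinants and $d = 3$, which our argument does not reach. On the other hand, Theorem 2 allows singular varieties, and we have not found that case in the literature.

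The comparison of $P$ with a free module through an element $s$ such that $P_{s}$ is free goes back to Lindel \cite{L}. Cancellation for projective modules was reduced to the free case by Bhatwadekar \cite{B}, Keshari \cite{K} and Dhorajia-Keshari \cite{DK}. The last two papers are the closest to ours: we borrow from them the double ring in Lemma \ref{Relative} and the transport of automorphisms from $R^{d}$ to $P \oplus R$ (cf. \cite[Lemma 3.3]{DK}). Relative versions of the theorem of Fasel-Rao-Swan appear in \cite{G} and \cite{KS}. In \cite{DK}, the element $s$ is fixed first, and $(p,a)$ is then normalized modulo $s^{2}$ by a stability theorem; in rank $d-1$, that paper obtains cancellation over $\overline{\mathbb{F}}_{p}$. Our new step is to choose $s$ after $p$, invertible along the zero curve of $p$. The normalization then reduces to the Chinese remainder theorem.

Section \ref{2.1} contains the lemmas needed for cancellation, and Section \ref{2.2} contains the one needed for the sum formula. The theorems are proven in Section \ref{3}. For Theorems 1 and 2, Section \ref{2.2} can be skipped.

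\section{Preliminaries}

Rings are commutative and projective modules are finitely generated. A projective $R$-module $P$ is cancellative if $P \oplus R^{n} \cong Q \oplus R^{n}$ always implies $P \cong Q$. For $p \in P$, we put $O(p) = \{\lambda(p) \mid \lambda \in P^{\vee}\}$. This ideal defines the zero locus of $p$, and $p$ is called unimodular if $O(p) = R$. Elements of $R^{n}$ are columns, although we write them horizontally from now on. We put $e = (0,...,0,1)$ and write $E_{n}(R)$ for the group generated by the elementary matrices. Its elements lift along surjections of rings.

\subsection{Orbits of unimodular elements}\label{2.1}

The following two operations on $P \oplus R$ are induced by automorphisms:
\begin{equation}\label{Moves}
(p,a) \mapsto (p + aq,a) \quad (q \in P), \qquad (p,a) \mapsto (p,a+c) \quad (c \in O(p)).
\end{equation}
Each of them comes with a standard general position statement, the second being a case of Swan's Bertini theorem (cf. \cite{Sw}). We include the dimension counts. In this subsection $k$ is algebraically closed, and points are closed points.

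\begin{Lem}\label{Zeros}
Let $R$ be a normal affine $k$-domain of dimension $d$, let $P$ be projective of rank $d-1$ and let $(p,a) \in P \oplus R$ be unimodular. There is $q \in P$ such that the zero locus of $p + aq$ has dimension $\leq 1$ and misses the singular locus $Z$ of $Spec(R)$.
\end{Lem}

\begin{proof}
Let $q_{1},...,q_{m}$ generate $P$ and put $p_{t} = p + a \sum t_{i}q_{i}$ for $t \in k^{m}$. Fix a point $x$. The set of $t$ with $p_{t}(x) = 0$ is empty if $a(x) = 0$, and otherwise it is an affine subspace of codimension $d-1$. Hence the closed set $W = \{(x,t) \mid p_{t}(x) = 0\}$ has dimension $\leq m+1$. Since $\dim Z \leq d-2$, the part of $W$ over $Z$ has dimension $\leq m-1$. A general fiber of $W \rightarrow \mathbb{A}^{m}$ therefore has dimension $\leq 1$ and misses that part.
\end{proof}

\begin{Lem}\label{Bertini}
Let $R$ be an affine $k$-domain of dimension $d$, let $a \in R$ and let $I$ be an ideal with $aR + I = R$. There is $a' \in a + I$ such that $Spec(R/a'R)$ is smooth of dimension $d-1$ at each of its points at which $Spec(R)$ is smooth.
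\end{Lem}

\begin{proof}
Let the list $c_{1},...,c_{m}$ consist of generators of $I$ and their products with generators of the $k$-algebra $R$. Put $a_{t} = a + \sum t_{i}c_{i}$ for $t \in k^{m}$. No $a_{t}$ has a zero on $V(I)$. At a smooth point $x \notin V(I)$, the $c_{i}$ span $R/\mathfrak{m}_{x}^{2}$, so the condition $a_{t} \in \mathfrak{m}_{x}^{2}$ has codimension $d+1$ in $k^{m}$. The pairs $(x,t)$ satisfying it thus form a variety of dimension $\leq m-1$. Take $a' = a_{t}$ with $t$ outside the image of this variety.
\end{proof}

As in \cite{FRS}, this extends fact 3) to higher dimensions. Theorem 1 only uses the case $r = 3$.

\begin{Kor}\label{Powers}
Let $r \geq 3$, let $2j$ be invertible in $k$ and let $B$ be zero or a smooth affine $k$-algebra of pure dimension $r$. The $E_{r}(B)$-orbit of any unimodular $v \in B^{r}$ contains a column $(b_{1}^{j},b_{2},...,b_{r})$.
\end{Kor}

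\begin{proof}
We may assume that $B$ is a domain and, by 3), that $r > 3$. By Lemma \ref{Bertini}, adding a combination of the other entries to $v_{r}$ makes $B/v_{r}B$ zero or smooth of pure dimension $r-1$. Apply induction to $(v_{1},...,v_{r-1})$ over this ring, lift the elementary matrix to $B$, and correct the first $r-1$ entries by multiples of $v_{r}$.
\end{proof}

Because fact 2) holds over every ring, it has a relative form:

\begin{Lem}\label{Relative}
Let $R$ be a ring, let $s \in R$ and let $(v,a) \in R^{r} \oplus R$ be unimodular and congruent to $e$ modulo $s$. Suppose that the $E_{r}(R/aR)$-orbit of the reduction of $v$ contains a column $(b_{1}^{r!},b_{2},...,b_{r})$. Then $(v,a) = \sigma e$ for some $\sigma \in GL_{r+1}(R)$ with $\sigma \equiv 1$ modulo $s$.
\end{Lem}

\begin{proof}
Let $D = \{(x,y) \in R \times R \mid x - y \in sR\}$, and put $\nu = (v,0) \in D^{r}$ and $\alpha = (a,1) \in D$. The first projection induces an isomorphism $D/\alpha D \cong R/aR$. Indeed, if $(ax,y) \in D$, then $(x,y) \in D$ because $a \equiv 1$ modulo $s$, and $(ax,y) = \alpha \cdot (x,y)$. In particular, $(\nu,\alpha)$ is unimodular over $D$.

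Lift the given elementary matrix to $E_{r}(D)$ and the $b_{i}$ to $\beta_{i} \in D$. Applying this matrix and then adding multiples of $\alpha$, we transform $(\nu,\alpha)$ into $(\beta_{1}^{r!},\beta_{2},...,\beta_{r},\alpha)$. By 2), it follows that $(\nu,\alpha)$ is the last column of a matrix $(\sigma_{1},\sigma_{2}) \in GL_{r+1}(D)$. This means that $\sigma_{1}e = (v,a)$, $\sigma_{2}e = e$ and $\sigma_{1} \equiv \sigma_{2}$ modulo $s$. Take $\sigma = \sigma_{1}\sigma_{2}^{-1}$.
\end{proof}

\subsection{The generalized Vaserstein symbol}\label{2.2}

Let $R$ be a ring. The abelian group $V(R)$ is generated by isometry classes $[M,\varphi,\varphi']$, where $\varphi$ and $\varphi'$ are non-degenerate alternating forms on a projective module $M$. The relations are additivity in orthogonal sums and $[M,\varphi,\varphi'] + [M,\varphi',\varphi''] = [M,\varphi,\varphi'']$.

We call two alternating forms on $M$ equivalent if one is the pullback $T^{\ast}\varphi$ of the other by an automorphism $T$ with trivial class in $K_{1}(R)$. Replacing a form by an equivalent one does not change a class in $V(R)$. To see this, note that $[M,\varphi,\varphi'] = [M,T^{\ast}\varphi,T^{\ast}\varphi']$ for any automorphism $T$. Hence $[M,\varphi,T^{\ast}\varphi]$ is independent of $\varphi$, and so it is a homomorphism in $T$. It is unchanged by adding a hyperbolic summand on which $T$ is the identity. If $T$ is trivial in $K_{1}(R)$, then a suitable such stabilization makes it a product of commutators.

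Let $P_{0}$ be projective of rank $2$ with a trivialization $\theta_{0}: R \rightarrow \det(P_{0})$, and put $\chi(x,x') = \theta_{0}^{-1}(x \wedge x')$. Fix $p \in P_{0}$, and put $\lambda = \chi(p,-)$ and $J = \lambda(P_{0}) = O(p)$. Let $\beta$ be a symmetric $m \times m$-matrix over $R$ which is invertible modulo $J$. On $M = P_{0}^{m} \oplus R^{m}$ we define the alternating form
\[
\varphi_{\beta}((x,y),(x',y')) = \sum_{i,j} \beta_{ij}\chi(x_{i},x'_{j}) + \sum_{i} \big(\lambda(x_{i})y'_{i} - \lambda(x'_{i})y_{i}\big).
\]
The map $\iota_{\beta}: R^{m} \rightarrow M$, $t \mapsto (t_{1}p,...,t_{m}p,\beta t)$, takes values in the radical of $\varphi_{\beta}$. It is injective modulo every maximal ideal, since there either $p \neq 0$ or $\beta$ is invertible. It therefore has a retraction $\rho: M \rightarrow R^{m}$, and we define an alternating form on $M \oplus R^{m}$ by
\[
\Phi_{\beta,\rho}((u,z),(u',z')) = \varphi_{\beta}(u,u') + \rho(u)^{t}z' - \rho(u')^{t}z.
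\]
If $m = 1$ and $\beta = (b)$, then $\rho: P_{0} \oplus R \rightarrow R$ is an epimorphism with section $(p,b)$, and $\varphi_{b}(u,u')$ is the determinant of $u,u',(p,b)$. Thus $\varphi_{b}$ is the determinant form of $\ker(\rho)$, pulled back by the projection along $(p,b)$. With $\psi_{2}$ the standard alternating form on $R^{2}$, the definition of the generalized Vaserstein symbol in \cite{Sy1} therefore reads
\[
V_{\theta_{0}}(\rho) = [P_{0} \oplus R^{2}, \chi \perp \psi_{2}, \Phi_{b,\rho}] \in V(R).
\]
This class is independent of the section and invariant under elementary automorphisms of $P_{0} \oplus R$ (cf. \cite[Theorems 4.1 and 4.3]{Sy1}). Using the section $(0,1)$, one sees that it vanishes for the projection onto $R$.

\begin{Lem}\label{Forms}
Up to equivalence, $\Phi_{\beta,\rho}$ depends only on the orbit of the reduction $\bar{\beta}$ under the action $\bar{\beta} \mapsto \varepsilon^{t}\bar{\beta}\varepsilon$ of $E_{m}(R/J)$.
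\end{Lem}

\begin{proof}
We make three changes of coordinates, each of them a product of elementary automorphisms and hence trivial in $K_{1}(R)$.

First, let $\rho'$ be another retraction of $\iota_{\beta}$. The automorphism $T = 1 + \iota_{\beta}(\rho' - \rho)$ is elementary for the decomposition $M = im(\iota_{\beta}) \oplus \ker(\rho)$. It preserves $\varphi_{\beta}$, and $\rho T = \rho'$. So $T \oplus 1$ pulls $\Phi_{\beta,\rho}$ back to $\Phi_{\beta,\rho'}$.

Second, let $\beta'$ be symmetric and congruent to $\beta$ modulo $J$. Write $\beta'_{ij} = \beta_{ij} + \lambda(q_{ij})$ with $q_{ij} = q_{ji} \in P_{0}$. Let $T$ fix $x$ and add $\sum_{j}\chi(q_{ij},x_{j})$ to $y_{i}$. The Pl\"ucker relation
\[
\lambda(q)\chi(x,x') = \lambda(x)\chi(q,x') - \lambda(x')\chi(q,x)
\]
on $P_{0}$ gives $T^{\ast}\varphi_{\beta} = \varphi_{\beta'}$. Moreover, $T\iota_{\beta'} = \iota_{\beta}$. So $\rho T$ is a retraction of $\iota_{\beta'}$, and $T \oplus 1$ pulls $\Phi_{\beta,\rho}$ back to $\Phi_{\beta',\rho T}$.

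Third, let $\beta' = \varepsilon^{t}\beta\varepsilon$ with $\varepsilon \in E_{m}(R)$, and put $T(x,y) = (\varepsilon x,(\varepsilon^{t})^{-1}y)$. Then $T^{\ast}\varphi_{\beta} = \varphi_{\beta'}$ and $T\iota_{\beta'} = \iota_{\beta}\varepsilon$. So $\rho' = \varepsilon^{-1}\rho T$ is a retraction of $\iota_{\beta'}$, and $T \oplus (\varepsilon^{t})^{-1}$ pulls $\Phi_{\beta,\rho}$ back to $\Phi_{\beta',\rho'}$.
\end{proof}

\section{Results}\label{3}

We begin with cancellation.

\begin{Thm}\label{Cancellation}
Let $k$ be algebraically closed, let $d \geq 4$ with $(d-1)! \in k^{\times}$ and let $R$ be a normal affine $k$-algebra of dimension $d$. Every projective $R$-module $P$ of rank $r = d-1$ with trivial determinant is cancellative.
\end{Thm}

\begin{proof}
The ring $R$ is a product of normal domains, and 1) covers the factors of dimension $< d$. So let $R$ be a domain, with singular locus $Z$. If $Q$ is stably isomorphic to $P$, then $Q \oplus R \cong P \oplus R$ by 1). Hence $Q \cong (P \oplus R)/R(p,a)$ for a unimodular element $(p,a)$, and it suffices to show that $(p,a)$ lies in the $Aut(P \oplus R)$-orbit of $(0,1)$. We may use the operations (\ref{Moves}) freely.

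\medskip
\noindent\textit{Step 1: Trivializing $P$ near the zeros of $p$.}
Put $J = O(p)$. By Lemma \ref{Zeros}, we may assume that $\dim(R/J) \leq 1$ and $V(J) \cap Z = \emptyset$. Since $\det(P)$ is trivial, $P/JP$ is free. Lift a basis to a homomorphism $f: R^{r} \rightarrow P$. After fixing $\det(P) \cong R$, the determinant of $f$ is an element of $R$ which is a unit modulo $J$. Choose $u \in 1 + J$ vanishing on $Z$. Put $s = u\det(f)$, and let $g: P \rightarrow R^{r}$ be $u$ times the adjugate of $f$. Then
\[
fg = s \cdot id_{P}, \qquad gf = s \cdot id_{R^{r}}, \qquad sR + J = R, \qquad Z \subset V(s).
\]

\medskip
\noindent\textit{Step 2: Passing to a column.}
Since $s^{2}R + J = R$, we can add an element of $J$ to $a$ so that $a \equiv 1$ modulo $s^{2}$. Now $a$ is comaximal with both $s^{2}$ and $J$, hence with $s^{2}J$. Change $a$ once more by applying Lemma \ref{Bertini} with $I = s^{2}J$. We still have $1 - a = s^{2}c$ for some $c \in R$, so $V(a)$ misses $Z$. Consequently, $R/aR$ is zero or smooth of pure dimension $r$.

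Next, replace $p$ by
\[
p - ap = s^{2}cp = f(v), \qquad \text{where } v = sc \cdot g(p) \in R^{r}.
\]
The column $(v,a)$ is congruent to $e$ modulo $s$. It is unimodular because its image $(f(v),a)$ under $F = f \oplus 1: R^{r+1} \rightarrow P \oplus R$ is unimodular.

\medskip
\noindent\textit{Step 3: Completing the column and returning to $P$.}
Corollary \ref{Powers}, applied to $B = R/aR$ and $j = r!$, shows that $(v,a)$ satisfies the hypothesis of Lemma \ref{Relative}. Hence $(v,a) = \sigma e$ for an invertible matrix $\sigma = 1 + sN$. Put $G = g \oplus s: P \oplus R \rightarrow R^{r+1}$, so that $GF = s$, and define
\[
\tau = 1 + FNG \in End(P \oplus R).
\]
Then $\tau F = F\sigma$, and $\tau$ is invertible with inverse $1 - F\sigma^{-1}NG$. Finally,
\[
\tau(0,1) = \tau F e = F\sigma e = (f(v),a). \qedhere
\]
\end{proof}

Theorem 1 is contained in the case $d = 4$:

\begin{Kor}\label{Fourfolds}
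Let $k$ be algebraically closed with $char(k) \neq 2,3$ and let $R$ be a smooth affine $k$-algebra of dimension $4$. Every projective $R$-module $P$ of rank $3$ with $c_{1}(P) = 0$ is cancellative.
\end{Kor}

\begin{proof}
The isomorphism $CH^{1}(Spec(R)) \cong Pic(R)$ sends $c_{1}(P)$ to $\det(P)$. As $R$ is normal and $3! \in k^{\times}$, Theorem \ref{Cancellation} applies.
\end{proof}

We end with the sum formula. For free $P_{0}$, it follows from Rao's antipodal lemma (cf. \cite[Lemma 7.4]{FRS}).

\begin{Thm}\label{Sum}
Let $R$ be a ring with $2 \in R^{\times}$ which contains an element $i$ with $i^{2} = -1$. Let $P_{0}$ be projective of rank $2$ with a trivialization $\theta_{0}$ of its determinant. For every epimorphism $(a_{0},a): P_{0} \oplus R \rightarrow R$ and every $n \geq 0$, we have $V_{\theta_{0}}(a_{0},a^{n}) = n \cdot V_{\theta_{0}}(a_{0},a)$.
\end{Thm}

\begin{proof}
The case $n = 0$ holds because an elementary automorphism takes $(a_{0},1)$ to the projection. Let $n \geq 1$ and choose $(p,b')$ with $a_{0}(p) + a^{n}b' = 1$. We use the notation of Section \ref{2.2} for this $p$. For $b \in (R/J)^{\times}$, put $U(b) = V_{\theta_{0}}(\rho)$, where $\rho(p,\tilde{b}) = 1$ for some lift $\tilde{b}$ of $b$. This is well-defined by Lemma \ref{Forms} with $m = 1$. Taking for $\rho$ the projection shows that $U(1) = 0$.

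The elements $(p,b')$ and $(p,a^{n-1}b')$ are sections of $(a_{0},a^{n})$ and $(a_{0},a)$ respectively, and $a_{0}(p) \in J$. If $b$ denotes the inverse of $a$ in $R/J$, we obtain
\[
V_{\theta_{0}}(a_{0},a^{n}) = U(b^{n}), \qquad V_{\theta_{0}}(a_{0},a) = U(b).
\]
By induction, it remains to prove that $U(b) + U(b^{l}) = U(b^{l+1}) + U(1)$ for all $l \geq 1$. For diagonal $\beta$ and componentwise $\rho$, the form $\Phi_{\beta,\rho}$ is the orthogonal sum of the forms attached to the entries. By Lemma \ref{Forms} with $m = 2$, it is thus enough to show that $diag(b,b^{l})$ and $diag(b^{l+1},1)$ lie in the same $E_{2}(R/J)$-orbit. Recall that a matrix in $SL_{2}$ with a unit entry lies in $E_{2}$.

If $l$ is even, take $\varepsilon = diag(b^{l/2},b^{-l/2})$. If $l$ is odd, put $w = b^{(l+1)/2}$. Both matrices then have the form $diag(c,w^{2}c^{-1})$ for a unit $c$. The orbit of such a matrix does not depend on $c$, because
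\[
\begin{pmatrix} c & 0 \\ 0 & w^{2}c^{-1} \end{pmatrix}
= \varepsilon^{t} \begin{pmatrix} 0 & -iw \\ -iw & 0 \end{pmatrix} \varepsilon
\quad \text{for} \quad
\varepsilon = \begin{pmatrix} c & iw \\ i(2w)^{-1} & (2c)^{-1} \end{pmatrix},
\]
and $\det(\varepsilon) = 1$.
\end{proof}

\end{document}
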